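# A short proof of Mieda's Zelevinsky duality for the Rapoport–Zink tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieda proved that the Zelevinsky involution exchanges two kinds of ℓ-adic cohomology of the Rapoport–Zink tower for GSp(2n). We give a short proof of the full theorem that uses no equivariant sheaves and no equivariant derived categories. We cover the space by the translates of an open set, dualize the Čech spectral sequence, and let the open set grow. In the limit, the first page is computed from the bar resolution.

## 1. Introduction

### 1.1. The theorem

We use the setting of [Mi]. Let $p$ be an odd prime, $\ell\ne p$ a prime, and $\Lambda=\overline{\mathbb Q}_\ell$. Representations are over $\Lambda$. We write $V^*$ for the linear dual and $V^\vee$ for the contragredient.

Let $\mathbb X$ be a principally polarized $p$-divisible group over $\overline{\mathbb F}_p$, of dimension $n$ and isoclinic of slope $1/2$. Let $\mathcal M$ be the Rapoport–Zink space of its deformations by quasi-isogeny $(\mathcal X,\rho)$. Put $G=\mathrm{GSp}_{2n}(\mathbb Q_p)$ and $d=n(n+1)/2$. Let $J$ be the group of self-quasi-isogenies of $\mathbb X$ preserving the polarization up to $\mathbb Q_p^\times$, and let $W$ be the Weil group of $\mathbb Q_p$.

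For an open subgroup $K\subset \mathrm{GSp}_{2n}(\mathbb Z_p)$, let $M_K$ be the level $K$ covering of the generic fibre of $\mathcal M$, viewed as an adic space over $\mathbb C_p$. The group $G\times J\times W$ acts on this tower. Let $\mathrm{sp}\colon M_K\to\mathcal M^{\rm red}$ be the specialization map. Let $\mathcal C=\mathcal C_{\mathcal M}$ be the family of closed subsets of $M_K$ that lie in $\mathrm{sp}^{-1}(Z)$ for some quasi-compact closed $Z\subset\mathcal M^{\rm red}$. Put
$$H^q_c(M_\infty)=\varinjlim_K H^q_c(M_K,\Lambda),\qquad H^q_{\mathcal C}(M_\infty)=\varinjlim_K H^q_{\mathcal C}(M_K,\Lambda).$$

Let $\widetilde K\subset G$ be an open subgroup that contains the centre $\mathbb Q_p^\times$ and is compact modulo the centre. Let $\tau$ be an irreducible smooth representation of $\widetilde K$, and $\chi$ the central character of $\tau^\vee$. For a smooth $G$-representation $V$ put
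$$V_\tau=\operatorname{Hom}_{\widetilde K}(\tau,V_{\chi^{-1}}),$$
where $V_{\chi^{-1}}$ is the largest quotient on which the centre acts by $\chi^{-1}$. The centre of $J$ acts by $\chi$ on $H^q_c(M_\infty)_\tau$ and on $H^q_{\mathcal C}(M_\infty)_\tau$.

Let $\mathfrak s$ be a Bernstein component of $\operatorname{Rep}_\chi(J)$, the category of smooth representations with central character $\chi$. Let $\mathfrak s^\vee$ be the contragredient component. Let $\iota(\mathfrak s)$ be the split semisimple rank of $J$ minus that of the Levi subgroup attached to $\mathfrak s$. The Zelevinsky involution is defined, for $V$ of finite length in $\mathfrak s$, by
$$\operatorname{Zel}(V^\vee)=\operatorname{Ext}^{\iota(\mathfrak s)}_{\operatorname{Rep}_\chi(J)}(V,\mathcal H_\chi).\tag{1}$$
Here $\mathcal H_\chi$ consists of the locally constant functions on $J$ that have compact support modulo the centre and satisfy $f(zg)=\chi(z)^{-1}f(g)$ for central $z$. The Ext is formed using left translation, and $J$ acts on it by right translation.

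**Theorem 1** (Mieda [Mi, Theorem 1.1]). *Assume that $H^q_c(M_\infty)_{\tau,\mathfrak s}$ has finite length as a $J$-representation for every $q$. Then for every $i$ there is an isomorphism of $J\times W$-representations*
$$H^{2d+\iota(\mathfrak s)-i}_{\mathcal C}(M_\infty)_{\tau^\vee,\mathfrak s^\vee}(d)\;\cong\;\operatorname{Zel}\bigl(H^i_c(M_\infty)_{\tau,\mathfrak s}^\vee\bigr).$$

### 1.2. Previous work

Fargues [Fa06] proved the analogous theorem for the Drinfeld tower. Mieda extended his method. That proof constructs $R\Gamma_c$ as a complex of smooth representations and dualizes it. It requires:

- a theory of smooth equivariant sheaves, with acyclicity theorems and Godement resolutions;
- modules over distribution algebras, and an equivariant Poincaré pairing on cochains;
- a proof of independence of choices, and a passage from torsion to ℓ-adic equivariant complexes;
- formal models with level structure on which $\widetilde K$ acts.

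Li, Su and Wu [LSW] recently adapted Fargues's method to coherent cohomology.

Hamann [Ha] gave a short proof of a related duality, using the Fargues–Scholze theory of sheaves on $\mathrm{Bun}_G$. His theorem concerns supercuspidal isotypic parts for Hodge–Newton reducible data. It recovers Mieda's application to $\mathrm{GSp}_4$, but it does not cover $n\ge3$ or general $\tau$. I know of no proof of the full Theorem 1 other than Mieda's.

### 1.3. What is new

The proof is new, and it needs none of the four items above. Poincaré duality is used only on finite-dimensional cohomology groups. The equivariant complex is replaced by the spectral sequence of Theorem 5, which is a filtered colimit of dualized Čech spectral sequences. Equivariance for $\widetilde K\times W$ follows because this group permutes the coverings. The derived-category statement [Mi, Theorem 4.1], an intermediate step in Mieda's proof, is neither used nor reproved.

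Coverings by translates of a tube come from [Fa04]. Passing to ever coarser coverings is familiar from coarse cohomology [Ro]. The functor $N$ below is the Nakayama functor; compare [FP]. Lemma 2 is due to Ito and Mieda [IM, §2]. The twisting argument and the use of the sets $Z_r$ in §5 follow [Mi]. No result of [Mi], [Fa06] or [Ha] is assumed.

## 2. Conventions and quoted results

On an adic space $Y$, let $\mathcal F=R\varprojlim_m\mathbb Z/\ell^m$. This is a complex of ordinary étale sheaves of $\mathbb Z_\ell$-modules. A *family of supports* $\Phi$ is a family of closed subsets that is stable under finite unions and passage to closed subsets. Put
$$H^q_\Phi(Y,\mathbb Z_\ell)=H^q\bigl(R\Gamma_\Phi(Y,\mathcal F)\bigr)=\varinjlim_{F\in\Phi}H^q_F(Y,\mathcal F),\qquad H^q_\Phi(Y)=H^q_\Phi(Y,\mathbb Z_\ell)\otimes_{\mathbb Z_\ell}\Lambda .$$
Taking all closed subsets gives continuous étale cohomology. Taking the quasi-compact closed subsets of a partially proper $Y$ gives Huber's $H_c^q$ [Hu98]. Taking $\mathcal C$ gives Mieda's $H^q_{\mathcal C}$.

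For a closed subset $Z\subset\mathcal M^{\rm red}$, the *tube* $]Z[\,\subset M_K$ is the interior of $\mathrm{sp}^{-1}(Z)$. Equivalently, it is the set of points whose rank one generization specializes into $Z$. So tubes are stable under specialization, and $Z\mapsto\,]Z[$ respects finite intersections and coverings.

We use the following published results.

**(F1) Poincaré duality** [Hu96, §§7.3, 7.5]. Let $Y$ be smooth, partially proper and of pure dimension $d$ over $\mathbb C_p$. Cup product and trace give
$$H^{2d-q}(Y,\mathbb Z/\ell^m)(d)\cong\operatorname{Hom}\bigl(H^q_c(Y,\mathbb Z/\ell^m),\mathbb Z/\ell^m\bigr).$$
The trace is compatible with open immersions, with change of $m$, and with isomorphisms, including semilinear ones.

**(F2) The tower** [RZ, Chapters 2, 3, 5], [Fa04, §2.3]. The space $M_K$ is smooth, partially proper and of pure dimension $d$. If $K'$ is normal in $K$, then $M_{K'}\to M_K$ is a finite étale $K/K'$-torsor. The centres of $G$ and $J$ act through the same automorphisms, up to inversion. The set
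$$Z_r=\{(\mathcal X,\rho): p^r\rho\text{ and }p^r\rho^{-1}\text{ are isogenies}\}\subset\mathcal M^{\rm red}$$
is closed and quasi-compact. Every quasi-compact subset of $\mathcal M^{\rm red}$ lies in some $Z_r$.

**(F3) Cocompactness** [RZ, Proposition 2.32], [Fa04, Théorème 2.4.13]. The irreducible components of $\mathcal M^{\rm red}$ are projective and form finitely many $J$-orbits. Hence $JZ_r=\mathcal M^{\rm red}$ for large $r$.

**(F4) Finiteness for tubes.** If $Z$ is closed and quasi-compact, every $H^q_c(\,]Z[\,,\mathbb Z_\ell)$ is a finitely generated $\mathbb Z_\ell$-module. This is Huber's theorem [Hu98, Theorem 3.3], which applies because $p$-adic uniformization identifies $]Z[$ with the interior of a closed constructible subset of a separated adic space of finite type. See [Fa04, §4.1 and the proof of Proposition 4.4.13].

**(F5) Representations of $J$.** We use the Bernstein decomposition, and the fact that finitely generated smooth representations are noetherian [Be]. We also use the theorem that underlies definition (1): for $V$ of finite length in $\mathfrak s$, the representation $\operatorname{Ext}^s_{\operatorname{Rep}_\chi(J)}(V,\mathcal H_\chi)$ has finite length, and it vanishes for $s\ne\iota(\mathfrak s)$ [SS, §III.3].

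## 3. Three elementary lemmas

**Lemma 2.** *Let a compact $p$-adic Lie group $L$ act linearly, as an abstract group, on a finitely generated $\mathbb Z_\ell$-module $A$. Then $A\otimes\Lambda$ is a smooth representation.*

*Proof.* We may assume $A$ is free. Let $e=|\mathrm{GL}(A/\ell A)|$. Every $e\ell^m$-th power in $L$ acts trivially on $A/\ell^{m+1}A$. Let $\mathfrak l$ be a small $\mathbb Z_p$-lattice in $\operatorname{Lie}L$. For $y\in\mathfrak l$ we have $\exp(ey)=\exp(y/\ell^m)^{e\ell^m}$ for every $m$. So the neighbourhood $\exp(e\mathfrak l)$ of $1$ acts trivially. ∎

**Lemma 3.** *Let $Y$ be as in (F1), and assume that all $A^q=H^q_c(Y,\mathbb Z_\ell)$ are finitely generated. Then all $H^t(Y,\mathbb Z_\ell)$ are finitely generated, and*
$$H^{2d-q}(Y)(d)\cong H^q_c(Y)^*.$$
*This is natural for open immersions and semilinear isomorphisms between such spaces.*

*Proof.* The cone of $\ell^m$ on $\mathcal F$ is $\mathbb Z/\ell^m$. This gives exact sequences of finite groups
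$$0\to A^q/\ell^m\to H^q_c(Y,\mathbb Z/\ell^m)\to A^{q+1}[\ell^m]\to0 .$$
Dualize them using (F1) and take the inverse limit over $m$. By finiteness there are no $\varprojlim^1$ terms. We obtain a natural surjection $H^{2d-q}(Y,\mathbb Z_\ell)(d)\to\operatorname{Hom}(A^q,\mathbb Z_\ell)$. Its kernel is dual to the finite group $A^{q+1}_{\rm tors}$. ∎

Now let $\Gamma$ be a $p$-adic Lie group. Let $\mathcal H=C_c^\infty(\Gamma,\Lambda)$, with the action $((a,b)f)(g)=f(a^{-1}gb)$ of $\Gamma\times\Gamma$. Let $\mathcal H^\vee$ be its contragredient for this action. For a smooth $\Gamma$-representation $V$ put
$$D(V)=\operatorname{Hom}_\Gamma(V,\mathcal H),\qquad N(V)=(\mathcal H^\vee\otimes V)_\Gamma .$$
The Hom and the coinvariants use the first factor of $\Gamma\times\Gamma$, and the second factor acts on the result. The representation $N(V)$ is smooth, and $D(V)$ is smooth if $V$ is finitely generated. The functor $N$ is right exact and commutes with colimits. Write $N_s$ for its left derived functors.

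**Lemma 4.**

1. *Let $P=\bigoplus_{\alpha\in A}P_\alpha$ be a smooth representation, where $A$ is a $\Gamma$-set with compact open stabilizers and $gP_\alpha=P_{g\alpha}$. Then $P$ is projective.*
2. *Suppose also that $A$ has finitely many orbits and each $P_\alpha$ is finite-dimensional. Then $P$ is finitely generated, and evaluation at $1\in\Gamma$ identifies $D(P)$ with the subrepresentation $\bigoplus_\alpha P_\alpha^*$ of $P^*$.*
3. *For every finitely generated projective $P$ there is a natural isomorphism $N(P)\cong D(P)^\vee$.*

*Proof.* (1) The representation $P$ is a direct sum of representations compactly induced from compact open subgroups. Smooth representations of a compact group are semisimple, so Frobenius reciprocity gives the claim.

(2) Finite generation is clear. An element $f\in D(P)$ is determined by the linear form $\lambda(v)=f(v)(1)$, because $f(v)(g)=\lambda(g^{-1}v)$. A form $\lambda=(\lambda_\alpha)\in\prod P_\alpha^*$ arises in this way exactly when all the locally constant functions $g\mapsto\lambda(g^{-1}v)$ have compact support. As $v$ runs through a basis of $P_\alpha$, the union of these supports is $\{g:\lambda_{g^{-1}\alpha}\ne0\}$. This set is compact exactly when $\lambda$ has finitely many nonzero components on the orbit of $\alpha$.

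(3) The map sends $\phi\otimes v$ to $f\mapsto\phi(f(v))$. By passing to finite sums and summands, it suffices to treat $P=\Lambda[\Gamma/L]$ with $L$ compact open. The map is then the restriction $(\mathcal H^\vee)_{L\times1}\to(\mathcal H^{L\times1})^\vee$. Averaging over $L\times 1$ gives its inverse. ∎

## 4. The spectral sequence

Let $X$ be smooth, partially proper and of pure dimension $d$ over $\mathbb C_p$. Let a $p$-adic Lie group $\Gamma$ act on $X$ over $\mathbb C_p$; no continuity is required. Let $\mathcal C$ be a $\Gamma$-stable family of supports containing the quasi-compact closed sets. Call a subset *bounded* if it lies in a member of $\mathcal C$.

Fix a compact open subgroup $L\subset\Gamma$ and put $S=\Gamma/L$. For an $L$-stable open set $U$ and $\alpha=(g_0L,\dots,g_sL)\in S^{s+1}$, put
$$U_\alpha=g_0U\cap\dots\cap g_sU .$$
Call $U$ *good* if it is bounded and partially proper, its translates cover $X$, and all the $\mathbb Z_\ell$-modules $H^q_c(U_\alpha,\mathbb Z_\ell)$ are finitely generated.

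**Theorem 5.** *Assume:*

- **(A)** *for every bounded $B$, the set $\{g\in\Gamma: gB\cap B\neq\emptyset\}$ is relatively compact;*
- **(B)** *every bounded set lies in a good open set.*

*Then $H^*_c(X)$ and $H^*_{\mathcal C}(X)$ are smooth, and there is a first quadrant homological spectral sequence of smooth $\Gamma$-representations*
$$E^2_{s,t}=N_s\bigl(H^{2d-t}_c(X)\bigr)\ \Longrightarrow\ \bigl(H^{s+t}_{\mathcal C}(X)(d)\bigr)^\vee .$$
*It is equivariant for any group of automorphisms of $X$, possibly semilinear, that commutes with $\Gamma$ and preserves $\mathcal C$.*

*Proof.* By (B), the good open sets form a directed set under inclusion. Let $U$ be good and $B$ bounded. Applying (A) to $B\cup U$ shows:

$$\text{for each } s,\text{ a bounded set meets } U_\alpha \text{ for only finitely many }\alpha\in S^{s+1}.\tag{2}$$

**Step 1: the Čech spectral sequence.** Let $I$ be an injective étale sheaf on $X$, and let $j_\alpha\colon U_\alpha\to X$ be the inclusions. The Čech complex
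$$0\to I\to\prod_{\alpha\in S}j_{\alpha*}j_\alpha^*I\to\prod_{\alpha\in S^2}j_{\alpha*}j_\alpha^*I\to\cdots$$
is exact, since it is contractible on each translate of $U$. Its terms are injective, so it is split exact. It therefore stays exact when we take sections with support in $\mathcal C$. By (2) and the boundedness of each $U_\alpha$, a global section of $\prod_\alpha j_{\alpha*}j_\alpha^*I$ has bounded support exactly when it has finitely many nonzero components.

Hence, if $I^\bullet$ is an injective resolution of $\mathcal F$, the double complex
$$\check C^{s,t}(U)=\bigoplus_{\alpha\in S^{s+1}}I^t(U_\alpha)$$
computes $H^*_{\mathcal C}(X,\mathbb Z_\ell)$. Tensoring with $\Lambda(d)$ gives a spectral sequence
$$E_1^{s,t}(U)=\bigoplus_{\alpha\in S^{s+1}}H^t(U_\alpha)(d)\ \Longrightarrow\ H^{s+t}_{\mathcal C}(X)(d).\tag{3}$$
Injective resolutions are unique up to homotopy, so (3) depends only on the indexed covering. In particular, $\Gamma$ acts on it. If $U\subset U'$ are good, restriction gives an equivariant morphism $E(U')\to E(U)$ that is the identity on the abutment.

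**Step 2: smoothness.** By Lemma 2, the stabilizer of $\alpha$ acts smoothly on $H^q_c(U_\alpha)$. For fixed $\alpha=(g_iL)_i$, every quasi-compact closed set $F$ lies in $U_\alpha$ for some good $U$: apply (B) to $\bigcup_i g_i^{-1}F$. Therefore
$$\varinjlim_U H^q_c(U_\alpha)=H^q_c(X),\tag{4}$$
and $H^q_c(X)$ is smooth.

A class in $H^j_{\mathcal C}(X,\mathbb Z_\ell)$ is represented by a cocycle in $\check C(U)$ involving finitely many $\alpha$. Choose a finite $L$-stable set $T\subset S$ containing their entries. The summands indexed by tuples with at least one entry in $T$ form a subcomplex, which contains the cocycle. By (2) and Lemma 3, its cohomology groups are finitely generated over $\mathbb Z_\ell$. The group $L$ acts on them, compatibly with their map to $H^*_{\mathcal C}(X,\mathbb Z_\ell)$. By Lemma 2, $H^j_{\mathcal C}(X)$ is smooth.

**Step 3: the first page.** Put
$$P^q_s(U)=\bigoplus_{\alpha\in S^{s+1}}H^q_c(U_\alpha).$$
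The alternating sums of the maps given by extension by zero make $P^q_\bullet(U)$ a chain complex of smooth representations. Translating the first entry of $\alpha$ to $L$ and using (2), we see that the $\alpha\in S^{s+1}$ with $U_\alpha\ne\emptyset$ form finitely many orbits. By Lemma 4(1) and (2), $P^q_s(U)$ is finitely generated and projective.

By Lemmas 3 and 4(2),
$$E_1^{\bullet,t}(U)=D\bigl(P_\bullet^{2d-t}(U)\bigr).$$
This respects the differentials and the change of $U$, because restriction is the transpose of extension by zero.

The contragredient is exact on smooth representations, so we may apply it to (3). By Lemma 4(3), we obtain a direct system, indexed by the good $U$, of homological spectral sequences
$$E^1_{s,t}(U)=N\bigl(P_s^{2d-t}(U)\bigr)\ \Longrightarrow\ \bigl(H^{s+t}_{\mathcal C}(X)(d)\bigr)^\vee .\tag{5}$$

**Step 4: let $U$ grow.** Filtered colimits are exact, and all the spectral sequences (5) lie in the first quadrant. So their colimit is a convergent spectral sequence with the same abutment. By (4),
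$$\varinjlim_U P^q_\bullet(U)=\Lambda[S^{\bullet+1}]\otimes H^q_c(X),$$
with the diagonal action and the simplicial differential. This is a resolution of $H^q_c(X)$, since the augmented complex $\Lambda[S^{\bullet+1}]\to\Lambda$ is contractible as a complex of vector spaces. Its terms are projective by Lemma 4(1). As $N$ commutes with colimits, the limit spectral sequence has
$$E^2_{s,t}=H_s\Bigl(N\bigl(\Lambda[S^{\bullet+1}]\otimes H^{2d-t}_c(X)\bigr)\Bigr)=N_s\bigl(H_c^{2d-t}(X)\bigr).$$

Finally, let $\gamma$ be an automorphism that commutes with $\Gamma$ and preserves $\mathcal C$. Then $(\gamma U)_\alpha=\gamma(U_\alpha)$, so $\gamma$ permutes the good open sets. It carries (3) for $U$ isomorphically to (3) for $\gamma U$. These isomorphisms are compatible with composition, with change of $U$, and with the duality of Lemma 3. So $\gamma$ acts on the limit spectral sequence. It acts on $E^1$ by $N(1\otimes\gamma)$, hence on $E^2$ by $N_s(\gamma)$, and on the abutment in the natural way. ∎

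## 5. Proof of Theorem 1

An element of $G\times J\times W$ modifies $\rho$ by quasi-isogenies $\varphi$ such that $p^a\varphi^{\pm1}$ are isogenies, with $a$ depending only on the element. It therefore carries each $\mathrm{sp}^{-1}(Z_r)$ into some $\mathrm{sp}^{-1}(Z_{r'})$. Thus it preserves $\mathcal C$, as is implicit in the statement of the theorem.

### 5.1. Reduction to $\chi(p)=1$

Let $\mathsf H$ be $H^q_c(M_\infty)$ or $H^q_{\mathcal C}(M_\infty)$. The height $h$ of $\rho$ is locally constant on $\mathcal M$ and takes finitely many values on each $Z_r$. So $\mathsf H=\bigoplus_h\mathsf H^{(h)}$. The group $G\times J\times W$ shifts this grading through a continuous homomorphism $\nu$ to $\mathbb Z$. On the central element $p$ of $G$, its value is $\pm2n$.

For $c\in\Lambda^\times$, write $c^\nu=\omega\boxtimes\omega'$, where $\omega$ is a character of $G$ and $\omega'$ is a character of $J\times W$. Multiplication by $c^{\pm h}$ on $\mathsf H^{(h)}$ gives an isomorphism $\mathsf H\cong\mathsf H\otimes c^{\pm\nu}$. Hence
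$$\mathsf H_{\tau\otimes\omega}\cong\mathsf H_\tau\otimes\omega',\qquad \mathsf H_{(\tau\otimes\omega)^\vee}\cong\mathsf H_{\tau^\vee}\otimes\omega'^{-1}.$$
The functor Zel commutes with twisting by a smooth character $\eta$ of $J$: use $f\mapsto f\eta^{-1}$ on $\mathcal H_\chi$ in (1).

So replacing $(\tau,\mathfrak s)$ by $(\tau\otimes\omega,\mathfrak s\otimes\omega'|_J)$ preserves the hypothesis of Theorem 1 and twists both sides of the conclusion by $\omega'^{-1}$. Choosing $c$ with $\omega(p)=\chi(p)$, we may assume that $\chi(p)=1$.

### 5.2. Applying Theorem 5

The representation $\tau$ is finite-dimensional, so $\ker\tau\cap\mathrm{GSp}_{2n}(\mathbb Z_p)$ is a compact open subgroup of $\widetilde K$. It has finitely many $\widetilde K$-conjugates. Let $K$ be their intersection, and put
$$X=M_K/p^{\mathbb Z},\qquad \Gamma=J/p^{\mathbb Z},\qquad \Delta=\widetilde K/p^{\mathbb Z}K .$$
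The group $\Delta$ is finite, and $\Delta\times\Gamma\times W$ acts on $X$. The space $X$ is isomorphic to the open and closed part $0\le h<2n$ of $M_K$, and it inherits the family $\mathcal C$.

Let $?$ stand for $c$ or $\mathcal C$. Pullback and trace along the finite étale transition maps give $H^q_?(M_\infty)^K=H^q_?(M_K)$. The grading by height gives $H^q_?(M_K)_{p^{\mathbb Z}}=H^q_?(X)$. Since $\mathbb Q_p^\times/p^{\mathbb Z}$ is compact, it follows that
$$H^q_?(M_\infty)_\tau=\operatorname{Hom}_\Delta\bigl(\tau,H^q_?(X)\bigr),\tag{6}$$
and likewise for $\tau^\vee$.

We check the hypotheses of Theorem 5, taking $L$ to be the image of $J\cap\operatorname{Aut}(\mathbb X)$.

*Condition (A).* Suppose that $g\in J$ and $gZ_r\cap Z_r\neq\emptyset$. At a closed point $(\mathcal X,\rho)$ of this intersection,
$$p^{2r}g=(p^r\rho^{-1})(p^r\rho g)\in\operatorname{End}(\mathbb X).$$
Likewise $p^{2r}g^{-1}\in\operatorname{End}(\mathbb X)$. These two conditions define a compact subset of $J$. Passing to the quotient by $p^{\mathbb Z}$ gives (A).

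*Condition (B).* Let $U_r\subset X$ be the tube of the image of $Z_r$ in $\mathcal M^{\rm red}/p^{\mathbb Z}$. It is $L$-stable, bounded and partially proper. Every bounded set lies in some $U_r$. Indeed, the union of the irreducible components meeting a given $Z_{r_0}$ is quasi-compact and is a neighbourhood of $Z_{r_0}$. If $Z_r$ contains this union, then $\mathrm{sp}^{-1}(Z_{r_0})$ lies in the interior of $\mathrm{sp}^{-1}(Z_r)$, by continuity of $\mathrm{sp}$. For large $r$, the translates of $U_r$ cover $X$ by (F3). Their finite intersections are tubes of quasi-compact closed sets, so $U_r$ is good by (F4).

Theorem 5 therefore gives a $\Delta\times W$-equivariant spectral sequence for $X$.

### 5.3. Degeneration

We have $\mathcal H=\bigoplus_{\chi'}\mathcal H_{\chi'}$, where $\chi'$ runs through the smooth characters of $\mathbb Q_p^\times/p^{\mathbb Z}$. The Bernstein decomposition refines this into two-sided ideals. The ideal that lies in a component $\mathfrak t$ for left translation lies in $\mathfrak t^\vee$ for right translation.

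So if $P$ is finitely generated and projective in $\mathfrak t$, then $N(P)=D(P)^\vee$ lies in $\mathfrak t$. Every object of $\mathfrak t$ has a resolution by direct sums of such $P$. Hence $N_s$ commutes with taking $\mathfrak s$-components. Being $\Lambda$-linear, it also commutes with $\operatorname{Hom}_\Delta(\tau,-)$.

Put $V^q=H^q_c(M_\infty)_{\tau,\mathfrak s}$ and $B^j=H^j_{\mathcal C}(M_\infty)_{\tau^\vee,\mathfrak s^\vee}(d)$. Apply the exact functor $\operatorname{Hom}_\Delta(\tau,-)_{\mathfrak s}$ to the spectral sequence. By (6), we obtain a $J\times W$-equivariant spectral sequence
$$E^2_{s,t}=N_s(V^{2d-t})\ \Longrightarrow\ (B^{s+t})^\vee.\tag{7}$$

By hypothesis, $V^q$ has finite length. By (F5), it has a resolution by finitely generated projectives. Lemma 4(3) then gives, naturally in $V^q$,
$$N_s(V^q)=\operatorname{Ext}^s_\Gamma(V^q,\mathcal H)^\vee=\operatorname{Ext}^s_{\operatorname{Rep}_\chi(J)}(V^q,\mathcal H_\chi)^\vee .$$
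By (F5), this vanishes unless $s=\iota(\mathfrak s)$. So (7) has a single column. Taking $t=2d-i$ and using (1), we get a $J\times W$-equivariant isomorphism
$$\bigl(B^{2d+\iota(\mathfrak s)-i}\bigr)^\vee\cong\operatorname{Zel}\bigl((V^i)^\vee\bigr)^\vee .$$
The right side has finite length, so it is admissible. A smooth representation with admissible contragredient is itself admissible, hence reflexive. Taking contragredients gives
$$B^{2d+\iota(\mathfrak s)-i}\cong\operatorname{Zel}\bigl((V^i)^\vee\bigr),$$
which is Theorem 1. ∎

## References

- **[Be]** J. Bernstein, *Le « centre » de Bernstein* (written by P. Deligne), in Représentations des groupes réductifs sur un corps local, Hermann, 1984, 1–32.
- **[Fa04]** L. Fargues, *Cohomologie des espaces de modules de groupes p-divisibles et correspondances de Langlands locales*, Astérisque 291 (2004), 1–199.
- **[Fa06]** L. Fargues, *Dualité de Poincaré et involution de Zelevinsky dans la cohomologie étale équivariante des espaces analytiques rigides*, preprint, 2006.
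- **[FP]** D. Fratila and D. Prasad, *Homological duality for covering groups of reductive p-adic groups*, arXiv:2106.00437.
- **[Ha]** L. Hamann, *Zelevinsky duality on basic local Shimura varieties*, arXiv:2109.01213.
- **[Hu96]** R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*, Aspects of Mathematics E30, Vieweg, 1996.
- **[Hu98]** R. Huber, *A comparison theorem for ℓ-adic cohomology*, Compositio Math. 112 (1998), 217–235.
- **[IM]** T. Ito and Y. Mieda, *Cuspidal representations in the ℓ-adic cohomology of the Rapoport–Zink space for GSp(4)*, arXiv:1005.5619.
- **[LSW]** Z. Li, B. Su and Z. Wu, *Bernstein–Zelevinsky duality for equivariant vector bundles on Drinfeld spaces*, arXiv:2611.23831.
- **[Mi]** Y. Mieda, *Zelevinsky involution and ℓ-adic cohomology of the Rapoport–Zink tower*, arXiv:1401.5135.
- **[Ro]** J. Roe, *Coarse cohomology and index theory on complete Riemannian manifolds*, Mem. Amer. Math. Soc. 104 (1993), no. 497.
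- **[RZ]** M. Rapoport and Th. Zink, *Period spaces for p-divisible groups*, Annals of Mathematics Studies 141, Princeton, 1996.
- **[SS]** P. Schneider and U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997), 97–191.
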